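\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[Meander diagrams of spatial graphs]{Meander diagrams of spatial graphs: a short proof of the Belousov--Malyutin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu.~Belousov and A.~Malyutin proved that a finite spatial graph without knotted loops can be drawn so that no edge crosses itself and all vertices lie on the boundary of the convex hull of the drawing.
Their argument starts from Shinjo's theorem on prescribed subdiagrams and then relocates the vertices one by one.
We give a short self-contained proof.
It rests on one lemma about triangle moves, applied first to the view of the graph from above and then to the view from the side.
\end{abstract}
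\maketitle

\section{Introduction}

This note is about diagrams of knots and spatial graphs that split into few \emph{simple} arcs, that is, arcs which do not cross themselves.
Such diagrams occur in~\cite{Hot60, Oza07, AST11, RJ15, EHLN19, BM20} and, more recently, in~\cite{Bel23, BCMS24, AQ26}.
Two conjectures of S.~Jablan and L.~Radovi\'c~\cite{RJ15} make the following predictions.
\begin{itemize}
\item[(C1)] Every knot can be drawn as a union of two simple arcs.
\item[(C2)] Moreover, the two points where these arcs join can be placed on the boundary of the convex hull of the drawing.
\end{itemize}

Both statements are true.
The first goes back to G.~Hotz~\cite{Hot60} and has a short proof due to M.~Ozawa~\cite{Oza07}.
The second was obtained by C.~Adams, R.~Shinjo, and K.~Tanaka~\cite{AST11} and strengthened in~\cite{EHLN19}.
Yu.~Belousov and A.~Malyutin~\cite{BM20} extended~(C2) to all spatial graphs (Theorem~\ref{th:main} below).
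Their paper also gives a full history and settles a separate conjecture on 2-bridge knots, which we do not consider.

The proof in~\cite{BM20} has three parts.
First, the edges are made simple by a theorem of Shinjo~\cite{Shi05}, which says that prescribed diagrams of edge-disjoint subgraphs can be realized within one diagram; the case of links is due to J.\,H.~Lee and G.\,T.~Jin~\cite{LJ01}.
Next, the vertices are carried to the boundary one at a time, and every incident edge is rerouted.
Finally, the rerouting is shown to preserve the spatial graph by means of tangle-graphs and a lemma of E.~Denne and J.\,M.~Sullivan~\cite{DS08}.
A second proof, sketched in~\cite[Sec.~3.2]{BM20}, calls in addition on a tangle version of the Lee--Jin theorem.
We know of no other proof that covers all spatial graphs.

Here we prove the theorem using none of these results.
We need only general position and textbook facts about a single polygonal curve.
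The sources of the ideas involved are listed in Section~\ref{sec:credit}.
We begin by recalling the terminology of~\cite{BM20}.

\subsection*{Spatial graphs}
A \emph{spatial graph} is a finite graph embedded in~$\R^3$ so as to be ambient isotopic to a polygonal one; loops and multiple edges are allowed.
Spatial graphs are \emph{equivalent} if an ambient isotopy takes one to the other, vertices to vertices.
A loop is \emph{knotted} if it forms a non-trivial knot.
A projection to a plane is \emph{regular} if its only multiple points are finitely many transverse double points, away from the vertices, each formed by two straight pieces of the graph.
A \emph{diagram} of~$G$ is the image of a graph equivalent to~$G$ under a regular projection, with the vertices marked and the overpasses indicated.

A diagram~$D$ is called \emph{meander} if
\begin{itemize}
\item[(i)] its vertices belong to the boundary of the convex hull of~$D$;
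\item[(ii)] every edge other than a knotted loop is drawn without self-crossings;
\item[(iii)] every knotted loop is drawn as two simple arcs that run from its vertex to another point of that boundary.
\end{itemize}
In particular, unknotted loops must appear as simple closed curves.

\begin{thm}[Belousov--Malyutin~\cite{BM20}]
\label{th:main}
Every spatial graph admits a meander diagram.
\end{thm}

Statement~(C2) is the case of a cycle of length two.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}.
In Section~\ref{sec:remarks}, we relate it to earlier work and comment on its key lemma.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

From now on, graphs are polygonal and edges include their endpoints.
The ends of the segments of a graph, other than its vertices, are called \emph{corners}.
To \emph{deform} a graph (or a single edge) is to subdivide its segments and then move the corners continuously so that it stays embedded; the vertices do not move.
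Deformations can be reversed and composed, and they preserve the equivalence class.

A graph \emph{lies in} an open set~$C$ if all its points, except possibly the vertices, belong to~$C$.
Given a parallel projection~$p$ to a plane, an edge is \emph{$p$-simple} if $p$ is injective on it.
Both properties survive small motions of the corners for the sets~$C$ used below, so we may put the corners in general position whenever we wish.

\begin{lem}
\label{lem:key}
Let $C$ be either $\R^3$ or an open half-space whose boundary is parallel to the direction of~$p$, and let $G$ be a graph lying in~$C$.
Suppose that each edge of~$G$, taken by itself, can be deformed in~$C$ to a $p$-simple edge.
Then $G$ can be deformed in~$C$ to a graph all of whose edges are $p$-simple.
\end{lem}

We prove Lemma~\ref{lem:key} at the end of this section.
Its hypothesis will be checked with the help of the following standard fact.

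\begin{lem}
\label{lem:curve}
An embedded polygonal arc in $\R^2$ or $\R^3$ can be deformed to a segment.
An embedded polygonal loop in~$\R^2$, or an unknotted one in~$\R^3$, can be deformed to a loop of three segments.
\end{lem}

\begin{proof}
A plane polygon with more than three sides has two ears, so a plane loop can be reduced by cutting off ears whose tips are not its vertex.
In the remaining cases, first allow the endpoints to move.
An unknotted loop can then be made planar (see~\cite{BZ03}).
For an arc, shorten the last segment until it can be turned into line with the preceding one, and repeat.
To keep the endpoints in place, compose these motions with a continuous family of similarities.
\end{proof}

We now deduce the theorem.
After adding a vertex to each knotted loop, we may assume that the graph~$G$ has no knotted loops.
Choose Cartesian coordinates in which the vertices have distinct $x$-coordinates, and consider the top view $p_1(x,y,z)=(x,y)$ and the side view $p_2(x,y,z)=(x,z)$.

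\smallskip
\emph{Step 1: look from above.}
By Lemma~\ref{lem:curve}, each edge by itself can be deformed to a segment or a triangle.
The segment is $p_1$-simple by the choice of coordinates, and the triangle is $p_1$-simple after a small perturbation.
By Lemma~\ref{lem:key} with $C=\R^3$, we may assume that all edges of~$G$ are $p_1$-simple.
We may also assume that $p_1$ is regular.

\smallskip
\emph{Step 2: lift the vertices.}
Subdivide the edges so that the segments adjacent to the vertices take part in no crossings.
Keeping the corners still, raise all vertices vertically to a horizontal plane above~$G$.
The top view does not change and nothing moves at the crossings, so the new graph is equivalent to the old one.
Its edges are $p_1$-simple, and it lies in the open half-space~$H$ below that plane.

\smallskip
\emph{Step 3: look from the side.}
Each edge~$e$ by itself can now be deformed in~$H$ to a $p_2$-simple edge.
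Indeed, apply Lemma~\ref{lem:curve} to the plane curve~$p_1(e)$, and let every point of~$e$ follow its projection at constant height.
The edge stays in~$H$, and it stays embedded because its projection does.
If $e$ is not a loop, then $x$ is now strictly monotone along~$e$, so $e$ is $p_2$-simple.
If $e$ is a loop, straighten its three sides by a vertical motion, which stays in~$H$ by convexity.
The resulting triangle is $p_2$-simple after a small perturbation.

By Lemma~\ref{lem:key} with $C=H$, we can deform $G$ in~$H$ so that all edges are $p_2$-simple, and then make $p_2$ regular.
The side view is contained in a closed half-plane whose boundary line passes through all the vertices.
Hence it is a meander diagram.
It remains to prove Lemma~\ref{lem:key}.

\subsection*{Clearing a triangle}
The hypothesis of Lemma~\ref{lem:key} persists when $G$ is deformed in~$C$.
So it suffices to make one given edge~$e$ $p$-simple in such a way that the other $p$-simple edges remain $p$-simple.
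Let $X$ be the graph formed by the other edges and all the vertices.

Take a deformation of~$e$ in~$C$ to a $p$-simple edge, and approximate it by small generic steps that move one corner at a time.
A step that takes a corner~$b$ with neighbors $a$,~$c$ to~$b'$ consists of two \emph{triangle moves}, across $abb'$ and across $b'bc$.
In a triangle move, a solid triangle~$T$ meets~$e$ in exactly one or two of its sides, and these are replaced by the remaining, \emph{free}, sides.
Thus it is enough to perform one such move in the presence of~$X$.

By general position, neither $T$ nor any segment of~$G$ is parallel to the direction of~$p$, and $T$ contains no vertex of~$G$ except possibly $a$ or~$c$.
By convexity, the rest of~$T$ is contained in~$C$.
After a small perturbation of~$X$, the points of $X\cap T$ other than vertices are finite in number, are interior to~$T$, and do not project to images of vertices.
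Call them \emph{punctures}.
If there are none, the triangle move is a deformation of~$G$ in~$C$ that fixes~$X$.
So we need only remove a puncture~$q$ while keeping $e$ still (see Fig.~\ref{fig:push}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \s in {0,7}{
  \begin{scope}[xshift=\s cm]
    \fill[gray!20] (0,-1.5)--(0,1.5)--(4.2,1.2)--cycle;
    \draw[dashed] (0.3,-0.4) rectangle (3.5,0.4);
    \draw[very thick,red] (-0.5,-1.9)--(0,-1.5)--(0,1.5)--(-0.5,1.9);
    \draw[very thick,red] (1.4,-1.9)--(1.4,1.9);
    \node at (2.8,0.95) {$T$};
    \node at (3.3,-0.7) {$U$};
    \node[red] at (-0.3,0) {$e$};
    \node[red] at (1.4,-2.2) {$e$};
    \node at (0.8,-2.2) {$X$};
    \node at (2,-2.2) {$X$};
  \end{scope}}
\draw[very thick] (0.8,-1.9)--(0.8,1.9);
\draw[very thick] (2,-1.9)--(2,1.9);
\draw[thick,dotted] (0.8,0)--(3,0);
\fill (0.8,0) circle (0.08);
\fill (3,0) circle (0.05);
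\node at (0.54,0) {$q$};
\node at (3.27,0.03) {$q'$};
\draw[->,thick] (4.6,0)--(5.9,0);
\begin{scope}[xshift=7cm]
  \draw[very thick,line join=round] (0.8,-1.9)--(0.8,-0.4)--(3,0)--(0.8,0.4)--(0.8,1.9);
  \draw[very thick,line join=round] (2,-1.9)--(2,-0.4)--(3.22,-0.18)--(3.22,0.18)--(2,0.4)--(2,1.9);
  \fill (3,0) circle (0.08);
\end{scope}
\end{tikzpicture}
\caption{Removing a puncture, seen in projection. Each strand of~$X$ moves at its own level, and $e$ stays still.}
\label{fig:push}
\end{figure}

Choose affine coordinates $(w,h)\in\R^2\times\R$ such that $T$ lies in the plane $\R^2=\{h=0\}$ and $p(w,h)=w$.
We call $h$ the \emph{level}.
In this plane, draw a segment $\sigma\subset C$ that starts at~$q$, leaves $T$ through a free side, and ends just outside~$T$ at a point~$q'$.
If its direction is generic, then $\sigma\cap G=\{q\}$, and the strip $\sigma\times\R$ meets~$G$ in finitely many points, none of them a vertex.
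Among these points, only $q$ has level~$0$.
By changing the level of~$X$ slightly near the others, we arrange that no point of~$X$ in the strip has the same level as a point of~$e$ in the strip.
By compactness, a rectangular neighborhood $U\subset\R^2$ of~$\sigma$ that is close enough to~$\sigma$ then has the following properties:
\begin{itemize}
\item[(a)] $U\times\R$ is contained in~$C$ and contains no vertex;
\item[(b)] within $U\times\R$, no point of~$X$ has the same level as a point of~$e$;
\item[(c)] $U\cap G=\{q\}$.
\end{itemize}

Cut $U$ into four triangles with common apex~$q$.
For $t\in[0,1]$, let $\varphi_t$ be the homeomorphism of~$\R^2$ that is the identity outside~$U$, sends $q$ to $(1-t)q+tq'$, and is affine on each of the four triangles.
Now hold $e$ still and move~$X$ by the maps
\[
(w,h)\longmapsto(\varphi_t(w),h).
\]
These maps preserve levels and $U\times\R$, and they fix all other points.
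So by (a) and~(b) we obtain a deformation of~$G$ in~$C$.
The projection of~$X$ changes by the homeomorphism~$\varphi_t$, so the $p$-simple edges of~$X$ remain $p$-simple.
By~(c), the only point of~$X$ at level~$0$ that moves is~$q$, and it ends up at $q'\notin T$.
Thus one puncture disappears and no new one is created.
Repeating this removes all punctures, which proves Lemma~\ref{lem:key} and Theorem~\ref{th:main}.\qed

\section{Remarks and comments}
\label{sec:remarks}

\subsection{Relation to earlier proofs}
\label{sec:credit}
The idea of improving one part of a diagram at a time, while keeping the diagrams of the other parts, is due to Lee and Jin~\cite{LJ01} and Shinjo~\cite{Shi05}.
In~\cite{LJ01} it is carried out with Reidemeister moves (we rely here on the account in~\cite{BM20}); N.~Kamada~\cite{Kam23} gives a move-by-move treatment for welded links, using finger moves.
Pushing strands ahead of a moving point is a device of~\cite{Oza07, AST11}.
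The closest earlier argument is the sketch in~\cite[Sec.~3.2]{BM20}, where the edges are also simplified twice, before and after the vertices are brought to the boundary.

The simplification here has two sources.
With triangle moves in place of Reidemeister moves, one explicit level-preserving map does all the work, with no case analysis, and it works in a half-space as well as in~$\R^3$.
Also, lifting the vertices and changing the direction of projection brings all of them to the boundary at once.
No edge is rerouted by hand, so the equivalence of the old and new graphs needs no separate theory.

\subsection{Why the lemma is applied twice}
Step~1 cannot simply be omitted.
If the vertices of an arbitrary graph are lifted as in Step~2, then an edge closed up by a segment in~$\partial H$ may form a non-trivial knot.
No deformation in~$H$ makes such an edge $p_2$-simple.
The role of Step~1 is to exclude this.

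\subsection{Prescribed subdiagrams}
When a triangle is cleared, a regular diagram of~$X$ changes only by a plane isotopy, crossing information included.
The procedure works equally well when $e$ is a sublink of a link and $X$ consists of the other components.
Applied to disjoint sublinks in turn, it gives each of them any one of its diagrams, up to plane isotopy.
This recovers the theorem of Lee and Jin.

\end{document}
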